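\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\di}{\partial}
\newcommand{\V}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\tS}{\widetilde S}
\newcommand{\tPhi}{\widetilde\Phi}
\newcommand{\tPsi}{\widetilde\Psi}
\newcommand{\tphi}{\tilde\phi}
\newcommand{\tpsi}{\tilde\psi}
\newcommand{\tp}{\tilde p}
\newcommand{\tq}{\tilde q}
\newcommand{\const}{\mathrm{const}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Quasilinear wavelike B\"acklund transformations]
{Classification of quasilinear wavelike B\"acklund transformations, with and without autonomy}
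\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study B\"acklund transformations $u_x=F_1v_x+F_0$, $v_y=G_1u_y+G_0$ between
hyperbolic equations, allowing the coefficients to depend on all of $x,y,u,v$.
We show that, apart from transformations between Monge-integrable equations, each
one belongs locally to one of five explicit families.

We then list all autonomous transformations with $F_0G_0\ne0$, completing a
classification begun by Clelland and Ivey. The case that they conjectured to be
empty turns out to consist of an eight-parameter family, and their bound of ten on
the number of parameters drops to the sharp value eight.
\end{abstract}

\maketitle

\section{Introduction}

Two functions $u(x,y)$, $v(x,y)$ related by
\begin{equation}\label{sg}
u_x=v_x+2\lambda\sin\frac{u+v}{2},\qquad v_y=-u_y+\frac2\lambda\sin\frac{u-v}{2}
\end{equation}
both solve the sine-Gordon equation $z_{xy}=\sin z$. This is the best known system
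of the form
\begin{equation}\label{bt}
u_x=F_1v_x+F_0,\qquad v_y=G_1u_y+G_0,\qquad F_1G_1\ne0,1,
\end{equation}
where the $F_i,G_i$ are functions of $x,y,u,v$. Differentiating \eqref{bt}
determines $u_{xy}$ and $v_{xy}$. We call \eqref{bt} a \emph{quasilinear wavelike
B\"acklund transformation}, or simply a \emph{transformation}, if the results can be
written, using \eqref{bt}, as
\begin{equation}\label{pdes}
u_{xy}=f(x,y,u,u_x,u_y),\qquad v_{xy}=g(x,y,v,v_x,v_y).
\end{equation}
It is \emph{autonomous} if the $F_i,G_i$ do not involve $x,y$.

Clelland and Ivey \cite{CI} gave a coordinate-free meaning to these notions and
took up the classification of autonomous transformations. If $F_0G_0=0$, both
equations \eqref{pdes} are Monge-integrable. For $F_0G_0\neq0$ they obtained:
\begin{enumerate}
\item a bound of ten on the number of parameters \cite[Thm.~4.1]{CI};
\item a list of the equations \eqref{pdes} in every case but one, their Case 3(b)
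\cite[Thm.~4.17]{CI};
\item the conjecture that Case 3(b) does not occur.
\end{enumerate}
Earlier classifications, such as \cite{MS,By,Sh}, prescribe a special form for the
equations. Among general Monge-Amp\`ere systems, Clelland \cite{Cl} classified the
homogeneous transformations. Hu \cite{Hu1,Hu2} has since obtained bounds on
generality, classification results in low cohomogeneity, and obstructions for
Euler-Lagrange systems. To our knowledge, \cite{CI} has remained the strongest
result on \eqref{bt}.

In this paper we finish the autonomous classification and also remove the
hypothesis of autonomy. In \S\ref{sec-form} we encode a transformation as a
first-order system with two ``twisted symmetries''. In \S\ref{sec-sep} we prove
that one of the two coupling coefficients of this system is a product of functions
of separate variables. This takes the place of the eliminations that could not be
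completed in \cite{CI}, and no computer algebra is needed. In \S\ref{sec-class} we
deduce the main result, Theorem~\ref{main}: a transformation either links two
Monge-integrable equations or lies in one of five explicit families. In
\S\ref{sec-aut} we list the autonomous transformations with $F_0G_0\ne0$
(Theorem~\ref{aut}), determine all counterexamples to conjecture (3), and replace
ten by eight in (1). What remains open is described in \S\ref{sec-disc}.

\section{Geometric formulation}\label{sec-form}

All functions are smooth, and all conclusions are local and generic: they hold near
each point of a dense open set. We therefore shrink domains freely, and assume that
any function we meet vanishes either identically or nowhere. Two transformations
are \emph{equivalent} if they differ by changes of variable
\[
x\mapsto X(x),\quad y\mapsto Y(y),\quad u\mapsto U(x,y,u),\quad v\mapsto V(x,y,v)
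\]
and the interchanges $x\leftrightarrow y$, $u\leftrightarrow v$.

\subsection{Semilinear systems}
For fixed $x,y$, let $k$ and $h$ be first integrals of $du-F_1\,dv$ and
$dv-G_1\,du$ respectively. (In the autonomous case such coordinates appear in
\cite[Lemma~4.10]{CI}.) Then \eqref{bt} becomes
\begin{equation}\label{sys}
k_x=a(x,y,h,k),\qquad h_y=b(x,y,h,k),
\end{equation}
and $u,v$ are functions of $x,y,h,k$ with
\begin{equation}\label{nondeg}
u_hu_kv_hv_k\,(u_hv_k-u_kv_h)\ne0 .
\end{equation}
Conversely, \eqref{sys} takes the form \eqref{bt} in any variables $u,v$ satisfying
\eqref{nondeg}. We may replace $h$ by a function of $x,y,h$, and $k$ by a function
of $x,y,k$.

We mostly regard $x,y$ as parameters. Thus a \emph{constant} may depend on $x,y$,
while a \emph{number} may not. The words ``affine'', ``polynomial'', ``span'' and
``function of $h$'' refer only to dependence on $h,k$. A prime denotes the
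derivative of a function of $h$ or of $k$. Put $D_x=\di_x+a\di_k$ and
$D_y=\di_y+b\di_h$.

\subsection{Twisted symmetries}

\begin{definition}
Let $\Phi=\phi(x,y,h)\di_h$ and $\Psi=\psi(x,y,k)\di_k$, with $\phi\psi\neq0$. The
vector field $S=\Phi+\Psi$ is a \emph{twisted symmetry} of \eqref{sys}, with
\emph{twist} $(p,q)$, if $p=p(x,y,k)$, $q=q(x,y,h)$, and
\begin{subequations}
\begin{align}
\phi_y+b\phi'&=Sb+p\phi,\label{Ta}\\
\psi_x+a\psi'&=Sa+q\psi,\label{Tb}\\
p_x+ap'&=q_y+bq'.\label{Tc}
\end{align}
\end{subequations}
The twist is \emph{trivial} if $p'=q'=0$.
\end{definition}

This is a special case of the $\mu$-symmetries of \cite{GM,CGM}. The three
conditions say that $[D_y,S]\equiv pS$ mod $\di_k$, that $[D_x,S]\equiv qS$ mod
$\di_h$, and that $D_xp=D_yq$, so they do not depend on the choice of $h$ and $k$.
\emph{Rescaling} $S$ by $e^{f(x,y)}$ adds $(f_y,f_x)$ to $(p,q)$. Hence, if two
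solutions of \eqref{Tc} differ by constants, a rescaling takes one to the other.
Every statement below has a \emph{mirror image}, obtained by interchanging
$(x,h,a,\phi,p)$ with $(y,k,b,\psi,q)$.

\begin{prop}\label{dictionary}
A function $u(x,y,h,k)$ with $u_hu_k\ne0$ satisfies an equation
$u_{xy}=f(x,y,u,u_x,u_y)$ by virtue of \eqref{sys} if and only if $Su=0$ for some
twisted symmetry $S$.
\end{prop}

\begin{proof}
By \eqref{sys}, $u_{xy}$ is a combination of $u_xu_y,u_x,u_y,1$ with coefficients
depending on $x,y,h,k$. The condition is that these depend only on $x,y,u$. The
first coefficient is $u_{hk}/(u_hu_k)$. If it depends only on $x,y,u$, a change
$u\mapsto U(x,y,u)$ removes it, as in \cite[Prop.~3.5]{CI}. We can then choose
$h,k$ so that $u=h+k$. Likewise, any twisted symmetry can be brought to the form
$\di_h-\di_k$. So it suffices to consider $u=h+k$ and $S=\di_h-\di_k$. Then
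\eqref{Ta} and \eqref{Tb} say that $p=b_k-b_h$ and $q=a_h-a_k$, and with this
notation
\[
u_{xy}=b_hu_x+a_ku_y+(b_x+a_y+pa+qb).
\]
We have $Sb_h=-p_h$ and $Sa_k=q_k$. When these vanish, $S$ applied to the last
coefficient gives $D_yq-D_xp$.
\end{proof}

A transformation is therefore a system \eqref{sys} with two pointwise independent
twisted symmetries $S,\tS$. (For the construction of B\"acklund transformations
from two reductions by ordinary symmetries, see \cite{AF}.) Tildes will mark the
data belonging to $\tS$. The first integrals
\begin{equation}\label{normal}
u=\int\frac{dh}{\phi}-\int\frac{dk}{\psi},\qquad
v=\int\frac{dh}{\tphi}-\int\frac{dk}{\tpsi}
\end{equation}
are, up to affine changes, the only ones whose equations contain no term $u_xu_y$
or $v_xv_y$. For them, $F_1$ and $G_1$ equal
\[
F=\tphi/\phi,\qquad G=\psi/\tpsi .
\]

Set $A=a_h$ and $B=b_k$. We call the transformation \emph{reducible} if $AB=0$, and
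\emph{irreducible} otherwise. In the irreducible case, \eqref{Tc} shows that $p'=0$
if and only if $q'=0$. Differentiating \eqref{Ta}--\eqref{Tc} gives
\begin{subequations}
\begin{align}
\phi B_h-\phi'B+(\psi B)_k&=-p'\phi,\label{Da}\\
\psi A_k-\psi'A+(\phi A)_h&=-q'\psi,\label{Db}\\
(Ap')_k&=(Bq')_h,\label{Dc}
\end{align}
\end{subequations}
and comparing \eqref{Ta} for $S$ and $\tS$ gives
\begin{equation}\label{DF}
\phi\,D_yF=(\tpsi-F\psi)B+(\tp-p)F\phi .
\end{equation}
Here $\tpsi-F\psi\ne0$ by independence. Call a function \emph{separable} if it is a
function of $h$ times a function of $k$. By \eqref{DF} and its mirror image,
\begin{equation}\label{Fconst}
F'=0\ \Longrightarrow\ (B/\phi)_h=0,\qquad G'=0\ \Longrightarrow\ (A/\psi)_k=0 .
\end{equation}

Finally, if $p'q'\ne0$ we may use the coordinates $h=q$, $k=p$. Then \eqref{Tc}
says that $a=b$. Subtracting \eqref{Tb} from \eqref{Ta} gives, for $S$ and equally
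for $\tS$,
\begin{equation}\label{quot}
b\,(\phi'-\psi')=p\phi-q\psi-\phi_y+\psi_x .
\end{equation}
If a symmetry with twist $(k,h)$ has $\phi'=\psi'=\theta$, then $\theta$ is
constant, and the coefficients of $h$ and $k$ in \eqref{quot} give
\begin{equation}\label{radial}
\phi=\theta h-\theta_x,\qquad \psi=\theta k-\theta_y,\qquad \theta\ne0.
\end{equation}

\section{Separation of variables}\label{sec-sep}

\subsection{Three lemmas}
The first lemma is a form of Cartan's theorem \cite{Ca} that a planar 3-web with
two independent symmetries is flat.

\begin{lemma}\label{cartan}
If $B\ne0$ and $p'=\tp'=0$, then $B$ is separable.
\end{lemma}

\begin{proof}
Suppose that $\rho=(\log|B|)_{hk}\neq0$. By \eqref{Da}, $S\log|B|=\phi'-\psi'$, so
$S\rho=-(\phi'+\psi')\rho$. Put $\sigma=\frac12\log|\rho/B|$ and
$\tau=\frac12\log|\rho B|$. Then $S\sigma=-\phi'$ and $S\tau=-\psi'$, so $S$
annihilates $c_1=\sigma_ke^{-\tau}$ and $c_2=\tau_he^{-\sigma}$. So does $\tS$,
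and hence $c_1,c_2$ are constant. Thus
$\sigma_{hk}=c_1c_2e^{\sigma+\tau}=\tau_{hk}$, and $\rho=(\tau-\sigma)_{hk}=0$, a
contradiction.
\end{proof}

Call the pair $\Phi,\tPhi$ \emph{closed} if $[\Phi,\tPhi]$ lies in its span. When
$F'\ne0$ we can choose $h$ so that $[\Phi,\tPhi]=\di_h$, and the pair is then closed
exactly when $\phi,\tphi$ are affine.

\begin{lemma}\label{affine}
Suppose that $F'G'\ne0$, that $\psi,\tpsi$ are affine, and that
$\phi\tphi'-\phi'\tphi$ is constant. Then $a_{kk}$ is either zero or of the form
$1/(c_1h+c_2k+c_3)$ with constants $c_i$ and $c_1c_2\ne0$.
\end{lemma}

\begin{proof}
Let $\Gamma=a_{kk}$. Differentiating \eqref{Tb} twice in $k$ gives
$S\Gamma=-\psi'\Gamma$ and $\tS\Gamma=-\tpsi'\Gamma$, so $[S,\tS]\Gamma=0$. After
scaling $h$ and $k$ we have $[S,\tS]=\di_h+\di_k$. Then $\Gamma$ is a function of
$h-k$, and $(\phi-\psi)\Gamma_h=-\psi'\Gamma$. Since $G'\ne0$, we may assume that
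$\psi'\ne0$. If $\Gamma\ne0$, then $\phi-\psi$ is a function of $h-k$, hence equals
$\psi'\cdot(h-k+c)$. So $\Gamma$ is a constant multiple of $1/(h-k+c)$.
\end{proof}

Suppose now that $\psi=\psi_1k+\psi_0$ and $\tpsi$ are affine, and that
$a=a_1k+a_0$ with $a_0,a_1$ functions of $h$. Put $m=\psi_1a_0-\psi_0a_1$. Then
\eqref{Tb} splits into the first two of the following equations, and the third
follows from them:
\begin{equation}\label{split}
\phi a_1'+\psi_1q=\psi_{1,x},\qquad \phi a_0'+\psi_0q=\psi_{0,x}+m,\qquad
\phi m'=\psi_1m+\const .
\end{equation}

\begin{lemma}\label{poles}
In this situation, fix $x,y$ and suppose that $b$ is a monic polynomial of degree
$n\ge1$ in $k$. Then $p$ is a polynomial of degree at most $n$. If $p_n$ is its
coefficient of $k^n$ and $z=a_1'+q'/n$, then for some constant $C$
\begin{equation}\label{z}
\phi'=p_n\phi+n\psi_1,\qquad z=a_1'+p_na_1+\const=Ce^{p_nh}/\phi .
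\end{equation}
If $p_n\ne\tp_n$ and $z$ is not constant, then $\phi$ is constant and $p_n\neq0$.
\end{lemma}

\begin{proof}
The claim about $p$ and the formula for $\phi'$ come from \eqref{Ta}. The
coefficient of $k^{n-1}$ in \eqref{Dc} gives $q''=np_na_1'$. The derivative of the
first equation in \eqref{split} now reads $\phi z'+n\psi_1z=0$. This proves
\eqref{z}.

The equation for $\phi$ shows that it extends to an entire function of $h$ with
simple zeros. So $z$ and $\tilde z$ extend meromorphically, with at most simple
poles. If $p_n\ne\tp_n$, then $a_1=(z-\tilde z)/(p_n-\tp_n)+\const$ is meromorphic
as well. A pole of $a_1$ would be a multiple pole of $z$. Hence $a_1$ and $z$ are
entire. If $z$ is not constant, then $\phi$ has no complex zeros and is not a
multiple of $e^{p_nh}$. The only such solutions of the equation for $\phi$ are
constants, with $p_n\ne0$.
\end{proof}

\subsection{The separation theorem}

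\begin{theorem}\label{sep}
For an irreducible transformation, $A$ or $B$ is separable.
\end{theorem}

\begin{proof}
Suppose that $(\log|A|)_{hk}$ and $(\log|B|)_{hk}$ vanish nowhere. By
\eqref{Fconst}, $F'G'\ne0$. By Lemma~\ref{cartan}, we may assume that $S$ has
nontrivial twist.

Several arguments below fix $x,y$ and reach a conclusion on some subrectangle of an
arbitrary rectangle in the $hk$-plane. When the conclusion is that a pair is closed,
or that one of the two pairs is, it is the vanishing of a Wronskian or of a product
of two Wronskians. By continuity it then holds identically in $x,y,h,k$.

\smallskip\noindent
\emph{Step 1: for fixed $x,y$, the functions $a,b$ lie in the algebra $\cR$ of
finite sums $\sum f_i(h)g_i(k)$.}
This property does not depend on the coordinates. Take $h=q$, $k=p$, so that $a=b$.
Suppose first that $\phi'=\psi'$ and $\tphi'=\tpsi'$. Then \eqref{Da} and
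\eqref{Db} become
\[
\phi b_{hk}+\psi b_{kk}=-\phi,\qquad \psi b_{hk}+\phi b_{hh}=-\psi ,
\]
so $\phi^2b_{hh}=\psi^2b_{kk}$. By \eqref{radial}, $\phi$ and $\psi$ have degree
exactly one. Lemma~\ref{affine} and its mirror image now force $b_{hh}=b_{kk}=0$,
and $B$ is separable. This is excluded. Hence \eqref{quot}, for $S$ or for $\tS$,
expresses $b$ as a quotient of elements of $\cR$.

Now use the coordinate $h=F$, and put $\delta=\tpsi-h\psi$ and
$\varepsilon=B/\phi^2$. Equation \eqref{DF} gives the first of the following
formulas, and substituting it in \eqref{Ta} gives the second:
\[
b=\delta\phi\varepsilon+h(\tp-p),\qquad
\delta\phi^2\varepsilon_h=\phi_y+h\phi'(\tp-p)-\tp\phi .
\]
Thus $\delta\varepsilon_h\in\cR$, and it suffices to show that
$\varepsilon\in\cR$. Consider the nonzero $r=\sum f_ig_i$, on any subrectangle, such
that $\delta^Nr\varepsilon\in\cR$ for some $N$. These exist because $\varepsilon$ is
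a quotient of elements of $\cR$. Choose one with the fewest terms. After shrinking
and dividing, $f_1=1$. Then $\delta^{N+1}r_h\varepsilon\in\cR$, and $r_h$ has fewer
terms, so $r_h=0$. Dividing by $r$, we get $\delta^N\varepsilon\in\cR$. If $N\ge1$,
the identity
\[
(\delta^N\varepsilon)_h=-N\psi\,\delta^{N-1}\varepsilon+\delta^{N-1}(\delta\varepsilon_h)
\]
shows that $\delta^{N-1}\varepsilon\in\cR$. By descent, $\varepsilon\in\cR$.

\smallskip\noindent
\emph{Step 2: one of the pairs $\Phi,\tPhi$ and $\Psi,\tPsi$ is closed.}
We use Lie's theorem (see \cite[Ch.~2]{Ol}): a finite-dimensional Lie algebra of
vector fields on a line, not all vanishing at a given point, is contained in
$\mathfrak{sl}_2=\operatorname{span}\{\di_t,t\di_t,t^2\di_t\}$ for a suitable
coordinate $t$ near that point.

Fix $x,y$, and suppose that neither pair is closed. By Step 1, the vector fields
$B(\cdot,k)\di_h$ span a finite-dimensional space $\V$. Let $\mathbf b(k)\in\V$ be
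an antiderivative of $B(\cdot,k)\di_h$ with respect to $k$. By \eqref{Da},
\begin{equation}\label{curve}
[\Phi,\V]\subset\V+\R\Phi,\qquad
\Psi\mathbf b+[\Phi,\mathbf b]+p\Phi\ \text{ is independent of }k,
\end{equation}
and similarly for $\tS$.

Suppose that neither $\Phi$ nor $\tPhi$ lies in $\V$. Projecting \eqref{curve} to
$\V$, we see that $1$ and the components of $\mathbf b$ span a space of functions
of $k$ that is invariant under $\Psi$ and $\tPsi$. The Lie algebra generated by
$\Psi,\tPsi$ acts faithfully on this space, so it is finite-dimensional, and hence
is $\mathfrak{sl}_2$. But then $\di_t$ acts nilpotently, so the space consists of
polynomials, while $t^2\di_t$ raises the degree of every nonconstant polynomial.
This is impossible.

So $\Phi$ or $\tPhi$ lies in $\V$. Then $\V^+=\V+\R\Phi+\R\tPhi$ contains
$[\Phi,\tPhi]$ and is invariant under $\operatorname{ad}\Phi$ and
$\operatorname{ad}\tPhi$. In particular $\Phi,\tPhi$ generate a finite-dimensional
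algebra. By the mirror argument so do $\Psi,\tPsi$, and that algebra is
$\mathfrak{sl}_2$. Thus $\Psi,\tPsi$ extend to holomorphic vector fields on
$\mathbb{CP}^1$. They have no common zero, since the fields vanishing at a point
form a two-dimensional subalgebra.

Let $\ell$ be a linear form on $\V^+$ that annihilates $\Phi$ and $\tPhi$. By
\eqref{curve}, read modulo $\Phi$, the function $\ell(\mathbf b)$ is annihilated by
a nonzero polynomial in $\Psi$ with constant coefficients. It is likewise
annihilated by one in $\tPsi$. At each point of $\mathbb{CP}^1$ one of these two
linear ODEs is nonsingular. So $\ell(\mathbf b)$ continues holomorphically along
every path, and is constant. It follows that $\V^+$ is the span of $\Phi,\tPhi$,
and this pair is closed after all.

\smallskip\noindent
\emph{Step 3: if $\psi,\tpsi$ are affine, then $a$ is affine in $k$, $b$ is
polynomial in $k$, and $\Phi,\tPhi$ is closed.}
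The function $1/(c_1h+c_2k+c_3)$ does not lie in $\cR$, so Lemma~\ref{affine} gives
$a=a_1k+a_0$. Since $A$ is not separable, $a_0'$ and $a_1'$ are linearly
independent. Fix $x,y$, and let $E$ be the finite-dimensional span of $1$ and the
functions $b(h,\cdot)$. Equation \eqref{Dc} reads
\[
a_1'\,(kp')'+a_0'\,p''=\big((bq')_h\big)_k ,
\]
so $kp',p'\in E$. Likewise $k\tp',\tp'\in E$. By \eqref{Ta},
$\Psi E\subset E+\R p$ and $\tPsi E\subset E+\R\tp$. Therefore $E+\R p+\R\tp$ is
invariant under $\di_k$ and $k\di_k$. On this space $\di_k=[\di_k,k\di_k]$ is
nilpotent, so $b$ is a polynomial in $k$.

Change $h$ to make $b$ monic, and apply Lemma~\ref{poles}. If $p_n=\tp_n$, then
$[\Phi,\tPhi]=n(\tpsi_1\Phi-\psi_1\tPhi)$. Otherwise $z-\tilde z$ is not constant,
because $a_1'\ne0$. So one of $\phi,\tphi$ is constant, say $\phi$, and
$[\Phi,\tPhi]=\phi\tp_n\tPhi+n\tpsi_1\Phi$. In both cases the pair is closed.

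\smallskip\noindent
\emph{Step 4: the contradiction.}
By Steps 2 and 3, we may take all of $\phi,\tphi,\psi,\tpsi$ to be affine. Then $a$
is affine in $k$ and, by the mirror image of Step 3, polynomial in $h$. So $m$ is a
polynomial of some degree $d\ge1$, and \eqref{split} gives $\psi'=d\phi'$. By
symmetry, $\phi'=\bar d\psi'$ for some integer $\bar d\geq1$. If $\phi'\ne0$, then
$d=1$. If $\phi'=0$, then $\psi'=0$, and \eqref{split} again gives $d=1$. Thus $m$
is affine, and so is $\tilde m$. Since $G'\ne0$, the functions $a_0,a_1$ lie in the
span of $m,\tilde m$. Hence $A$ does not depend on $h$, and is separable.
\end{proof}

\section{Classifying the transformations}\label{sec-class}

\subsection*{Case 0: reducible transformations}

\begin{prop}\label{case0}
If $B=0$, then up to equivalence the equations \eqref{pdes} are
\begin{equation}\label{monge}
\big(u_x-K(x,y,u)\big)_y=0,\qquad \big(v_x-\widetilde K(x,y,v)\big)_y=0 .
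\end{equation}
\end{prop}

\begin{proof}
Choose $h$ so that $b=0$. By \eqref{Ta}, $p$ is constant, so we may rescale $S$ to
make $p=0$. Then $\phi_y=q_y=0$. We can therefore arrange that $u=h+k$ while keeping
$b=0$. Now $a_h-a_k=q(x,h)$, so $a=K(x,y,u)+Q(x,h)$. On solutions,
$u_x-K=h_x+Q(x,h)$ is independent of $y$. The same argument applies to $v$.
\end{proof}

For the rest of the case analysis the transformation is irreducible. By
Theorem~\ref{sep} we may assume that $B$ is separable, and then choose $h,k$ so
that $B=1$. Thus $b=k+b_0$, with $b_0$ a function of $h$, and \eqref{Da} becomes
\begin{equation}\label{basic}
\phi'=\psi'+p'\phi .
\end{equation}
Differentiating gives $p''\phi'=0$ and $\psi''=-p''\phi$. So $\psi$ is affine if $p$
is affine, and $\phi$ is constant if $p$ is not.

\subsection*{Case 1: both twists trivial}

\begin{prop}\label{case1}
In this case the transformation is equivalent to one with
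\begin{equation}\tag{I}\label{I}
a=A(x,y)h,\quad b=B(x,y)k,\qquad
u,\,v\ \text{ each of the form }\ \frac h{h_1}-\frac k{k_1}\ \text{ or }\ \frac{h-h_1}{k-k_1}.
\end{equation}
Here $(h_1,k_1)$ is a solution of \eqref{sys}, chosen separately for $u$ and $v$.
\end{prop}

\begin{proof}
By \eqref{basic}, $\phi'=\psi'=\theta$ is constant, and similarly for $\tS$. By
\eqref{Db}, $SA=\tS A=0$, so $A$ is constant. Differentiating \eqref{Ta} in $h$
gives
\[
\phi b_0''=\theta_y-p\theta ,
\]
and $\tphi b_0''$ is constant too. If $F'\ne0$, it follows that $b_0''=0$. If
$F'=0$, then $\theta=0$ by \eqref{Fconst}, and again $b_0''=0$. Together with the
mirror argument, this shows that $a,b$ are affine in $(h,k)$, and that
$\theta_y=p\theta$, $\theta_x=q\theta$.

Subtract a particular solution from $(h,k)$, and scale $h$ and $k$, to put $a,b$ in
the stated form. Rescale $S$ so that $p=q=0$. Then $\theta$ is a number. Equations
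\eqref{Ta} and \eqref{Tb} say that $(\phi-\theta h,\psi-\theta k)$ solves
\eqref{sys}. The two forms of $u$ correspond to $\theta=0$ and $\theta\ne0$.
\end{proof}

\subsection*{Case 2: $p,\tp$ affine, not both constant}

\begin{prop}\label{case2}
In this case the transformation is equivalent to one of the following:
\begin{align}
&a=b=-hk+\alpha h+\beta k+\gamma,
&&u=\frac{\theta h-\theta_x}{\theta k-\theta_y},
&&v=\frac{\tilde\theta h-\tilde\theta_x}{\tilde\theta k-\tilde\theta_y};\tag{II}\label{II}\\
&a=Q(h),\quad b=P(k),&&u=h+k,&&v=h-k;\tag{III}\label{III}\\
&a=b=hk,&&u=hk,&&v=\frac{\theta h+\theta_x}{\theta k+\theta_y};\tag{IV}\label{IV}\\
&a=hk+\frac{1-yk}{h},\quad b=hk,&&u=hk,&&v=\frac{yk-1}{h}.\tag{V}\label{V}
\end{align}
In \eqref{II}, $\alpha,\beta,\gamma$ are functions of $x,y$, and
$\theta,\tilde\theta$ solve $\theta_{xy}=\alpha\theta_x+\beta\theta_y+\gamma\theta$.
In \eqref{III}, $P,Q$ are nonzero, do not involve $x,y$, and satisfy $P''=\mu P$,
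$Q''=\mu Q$ for a number $\mu\ne0$. In \eqref{IV}, $\theta(x,y)$ solves
$\theta_{xy}=0$.
\end{prop}

\begin{proof}
Say $p'\ne0$. Replacing $k$ by $p$ and $h$ by $p'h$, we have $p=k$ and still $B=1$.
Put $\lambda=\tp'$. From \eqref{Tc} for $S$ and for $\tS$,
\[
a=a_1k+a_0,\qquad a_1=q'\ne0,\qquad a_0=q'b_0+q_y,\qquad \tq'=\lambda q'+\lambda_x .
\]
Lemma~\ref{poles} applies with $n=1$ and gives
\begin{equation}\label{two}
\begin{aligned}
\phi'&=\phi+\psi_1,& z&=q''+q'=Ce^h/\phi,\\
\tphi'&=\lambda\tphi+\tpsi_1,\qquad& \tilde z&=q''+\tq'=\widetilde Ce^{\lambda h}/\tphi .
\end{aligned}
\end{equation}
Differentiating the last equation of \eqref{split}, we find that
\begin{equation}\label{m}
e^hm'\ \text{ and }\ e^{\lambda h}\tilde m'\ \text{ are constant.}
\end{equation}

\smallskip\noindent
{\bf Case 2(a):} $\lambda=1$. Rescale $\tS$ to have the same twist as $S$. If
$G'\ne0$, then $a_0'$ and $a_1'=q''$ are multiples of $e^{-h}$, by \eqref{m}.

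We claim that $z=0$. If not, $z=\tilde z$ shows that $F$ is constant. Then $\phi$ is
constant by \eqref{Fconst}, and $\psi_1=-\phi\ne0$. By \eqref{DF}, $\tpsi-F\psi$ is
a nonzero constant, so $G'\ne0$. Hence $q''$ is a multiple of $e^{-h}$ and $z$ is
constant. This contradicts $z=Ce^h/\phi$.

Thus $q''=-q'\neq0$. It follows that $a_0'$ is a multiple of $e^{-h}$ even if
$G'=0$, because $A$ is then separable. So $a$ is affine in each of $p$ and $q$, and
the coefficient of $pq$ is $-1$. Moreover $(\phi q')'=\psi_1q'$, and similarly for
$\tS$. In the coordinates $h=q$, $k=p$ we therefore have $\phi'=\psi'$ and
$\tphi'=\tpsi'$, and $a,b$ are as in \eqref{II}. Both symmetries have the form
\eqref{radial}. Substituting this form in \eqref{Ta} gives the linear equation for
$\theta$ and $\tilde\theta$.

\smallskip\noindent
{\bf Case 2(b):} $\lambda\ne1$. Suppose that $z,\tilde z$ are both constant. Then
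$q'$ and $\tq'$ are constant. By \eqref{split} we have $\psi_1=0$, so $\phi$ is a
multiple of $e^h$, and $e^ha_0'$ is affine and nonconstant. But
$e^{\lambda h}a_0'$ is affine too: this follows from \eqref{m} if $\tpsi_1\ne0$, and
from \eqref{split} if $\tpsi_1=0$. That is impossible.

By Lemma~\ref{poles}, after interchanging $S$ and $\tS$ if necessary, $z$ is
nonconstant and $\phi$ is constant. Rescale $S$ so that $\phi=1$, and again take
$k=p$. Then $\psi_1=-1$, and \eqref{split} gives $q''=q$. So
$q=C_1e^h+C_2e^{-h}$ with $C_1\ne0$. The function $\tilde z$ contains the term
$(1+\lambda)C_1e^h$. By Lemma~\ref{poles} it is a constant or a multiple of
$e^{\lambda h}$. Hence $\lambda=-1$.

By \eqref{Ta}, $b_0'=-\psi_0$. By \eqref{m},
\[
-m'=(q'b_0+q_y)'+\psi_0q''
\]
is a multiple of $e^{-h}$. The coefficient of $he^h$ gives $\psi_0=0$. Translate
$h$ so that $b_0=0$. The coefficient of $e^h$ then gives $C_{1,y}=0$. Taking
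$C_1e^h$ as the new $h$, and putting $c=C_1C_2$, we have
\[
b=hk,\qquad a=hk+\frac{c_y-ck}{h},\qquad q=h+\frac ch,\qquad S=h\di_h-k\di_k .
\]
Rescale $\tS$ to have twist $(-k,-q)$. By \eqref{two}, in the new coordinate
$\tphi=\theta h+\eta$ with $\theta,\eta$ constant. Equation \eqref{Ta} gives
$\tpsi=\theta k+\theta_y$ and $\eta_y=0$. The first equation of \eqref{split} gives
$\eta(1+c/h^2)=\theta_x$. So $\eta=\theta_x$ and $\eta c=0$.

If $c=0$, this is \eqref{IV}. If $c\ne0$, then $\theta_x=0$, and the second equation
of \eqref{split} becomes $(\theta c)_y=0$. So $c=X(x)/\theta(y)$. Replacing $dx$ by
$|X|^{1/2}dx$ and $h$ by $|X|^{-1/2}h$ makes $c$ a function of $y$ alone. We may
take $v=(ck-c_y)/h$. If $c_y=0$, we obtain \eqref{III} in the coordinates
$\log|h|$, $\log|k|$. Otherwise we take $c$ as the new $y$ and $k/c_y$ as the new
$k$, and obtain \eqref{V}.
\end{proof}

\subsection*{Case 3: $p$ or $\tp$ not affine}

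Say $p''\ne0$. Then $\phi$ is constant, and we rescale to $\phi=1$. Put
$\pi=-\psi$, so that $\pi'=p'$. Differentiating \eqref{Tc} in $h$ gives
\begin{equation}\label{Ap}
Ap'=kq''+r,\qquad A\tp'=k\tq''+\tilde r
\end{equation}
for some functions $r,\tilde r$ of $h$.

\begin{lemma}\label{Asep}
In this case $A$ is separable.
\end{lemma}

\begin{proof}
Suppose not, and fix $x,y$. Then $q''$ and $r$ are linearly independent, and
$G'\ne0$. Define $w$ by $dw=dk/\pi$, and write a dot for $\di_w$. Then $\dot k=\pi$
and $\ddot k=\pi p'$. Put $T_1=1/\ddot k$ and $T_2=k/\ddot k$, so that
$T=A/\pi$ equals $T_1r+T_2q''$. Equation \eqref{Db} says that $T_h-\dot T=q'$. It
follows that the span of $1,T_1,T_2$ is invariant under $\di_w$.

Hence $T_1,T_2$ extend to entire functions of $w$ of exponential type, whose zeros
have order at most two. Now $k=T_2/T_1$ is meromorphic, so every pole of
$\ddot k=1/T_1$ has order at least three. Therefore $T_1$ has no zeros, and is a
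multiple of $e^{-\nu w}$. Here $\nu\ne0$: otherwise $T_2$ would be quadratic, and
the span would not be invariant. So $\ddot k=\nu(\dot k-c)$, that is,
\begin{equation}\label{pi}
p'=\nu-\nu c/\pi ,
\end{equation}
where $c$ is a constant, nonzero because $p''\ne0$.

Suppose that $\tp'\ne0$. By \eqref{Ap}, both $\tp'/p'$ and $k\tp'/p'$ are affine,
so $\tp'=\lambda p'$ with $\lambda$ constant. Then $\tp''\ne0$, and a formula like
\eqref{pi} holds for $\tilde\pi=\lambda\pi+\const$. Comparing the poles of the two
formulas gives $\tilde\pi=\lambda\pi$. This contradicts $G'\ne0$.

Suppose that $\tp'=0$. Then $\tpsi$ is affine. By \eqref{Db}, $\tPsi$ preserves the
span of $1/p'$ and $k/p'$. So $\tpsi p''/p'$ and $k\tpsi p''/p'$ are affine, and
$\tpsi p''/p'=\nu c\tpsi/\pi^2$ is constant. Then $\pi^2$ is affine, and $\pi p'$ is
constant. This contradicts \eqref{pi}.
\end{proof}

\begin{prop}\label{case3}
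In this case the transformation either falls under the mirror image of Case 2, or
is equivalent to \eqref{III}.
\end{prop}

\begin{proof}
By Lemma~\ref{Asep}, the mirror image of our case division applies. We may assume
that it too leads to Case 3. Write $A=f(h)g(k)$. By \eqref{Ap}, $gp'$ and $g\tp'$
are affine. By \eqref{Db}, $gp'-g'\pi$ lies in the span of $g$ and $\pi$. If $g$
were affine, then $gp'$ would be an affine element of this span. It would then be a
multiple of $g$, contrary to $p''\ne0$. So $g$ is not affine, and $\tp$ is either
constant or not affine.

Consequently, whichever of the two symmetries have nontrivial twist satisfy
$(B/\phi)_h=0$. By the mirror argument they also satisfy $(A/\psi)_k=0$. These
conditions do not depend on the coordinates. Choose new coordinates with
$S=\di_h-\di_k$. Then, for constants $\alpha,\kappa$,
\[
b=P(k)+\alpha h,\qquad a=Q(h)+\kappa k,\qquad p=P'-\alpha,\qquad q=Q'-\kappa .
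\]
The hypothesis $p''\neq0$ of Case 3 now says that $P''/P'$ is not constant. By
\eqref{Dc}, $P'''=\mu P'$ and $Q'''=\mu Q'$ for a constant $\mu$. If $\mu$ were
zero, the left side of \eqref{Tc} would be affine in $k$ and the right side would
have degree two. So $\mu\ne0$.

Suppose that $\tS$ has trivial twist. Then $(\tpsi P')'=\tphi'P'$ and
$(\tphi Q')'=\tpsi'Q'$ by \eqref{Da} and \eqref{Db}. So $\tphi',\tpsi'$ are
constant, and $\zeta=P''/P'$ is a multiple of $1/\tpsi$. The equation
$\zeta'+\zeta^2=\mu$ then forces $\tpsi$, and hence $\zeta$, to be constant. This is
a contradiction.

So $\tS$ has nontrivial twist, and $\tphi,\tpsi$ are constant. With $\tphi=1$,
\[
\tp=-\tpsi P'-\alpha,\qquad \tq=-Q'/\tpsi-\kappa+\tpsi_x/\tpsi .
\]
Equation \eqref{Dc} gives $\tpsi^2=1$, so $\tpsi=1$ by independence. Adding the two
equations \eqref{Tc} gives $\alpha_x=\kappa_y$. Multiplying $h,k$ by a common
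constant, we can therefore make $\alpha=\kappa=0$. After translating $h$ and $k$,
we have $P''=\mu P$ and $Q''=\mu Q$.

Now \eqref{Tc} reads $P'_x=Q'_y$, so both sides are constant. Differentiating
$P'''=\mu P'$ in $x$ gives $\mu_xP'+\mu P'_x=0$. Hence $\mu_x=0$ and $P_x=0$, and
likewise $\mu_y=0$ and $Q_y=0$. Finally, $Q=X_1(x)Q_0(h+X_2(x))$ for a fixed
solution $Q_0$ of $Q_0''=\mu Q_0$. A change of $x$ and a translation of $h$ remove
$X_1$ and $X_2$. The function $P$ is treated in the same way.
\end{proof}

We collect the four cases in one statement.

\begin{theorem}\label{main}
Near each point of a dense open set, a quasilinear wavelike B\"acklund
transformation, autonomous or not, is of one of two kinds.
\begin{itemize}
\item It is reducible, and up to equivalence it links two Monge-integrable
equations \eqref{monge}.
\item It is equivalent to a member of one of the families \eqref{I}--\eqref{V}.
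\end{itemize}
Conversely, every member of \eqref{I}--\eqref{V} satisfying \eqref{nondeg} is a
quasilinear wavelike B\"acklund transformation.
\end{theorem}

\begin{proof}
The first part combines Propositions~\ref{case0}, \ref{case1}, \ref{case2} and
\ref{case3}. For the converse we give the equations \eqref{pdes}.

In \eqref{I}, the function $h/h_1-k/k_1$ is a first integral of the symmetry
$h_1\di_h+k_1\di_k$, and it satisfies a linear equation. The quotient satisfies
$(\log|u|)_{xy}=(B/u)_x-(Au)_y$.

In \eqref{II}, write $h=\Theta_x/\Theta$ and $k=\Theta_y/\Theta$. Then $\Theta$
solves the same linear equation as $\theta$. So $\chi=\Theta/\theta$ solves an
equation $\chi_{xy}=\alpha_1\chi_x+\beta_1\chi_y$, and $u=\chi_x/\chi_y$ satisfies
an equation of Moutard's type,
\begin{equation}\label{moutard}
(\log|u|)_{xy}=(\alpha_1+\beta_1/u)_x-(\alpha_1u+\beta_1)_y .
\end{equation}

In \eqref{III}, $u_{xy}=P'Q+PQ'$ is a function of $u$, and $v_{xy}=P'Q-PQ'$ is a
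function of $v$. In \eqref{IV}, $u$ satisfies Liouville's equation
$(\log|u|)_{xy}=2u$, and $v$ is covered by \eqref{II} after changing the signs of
$h,k$. In \eqref{V}, direct differentiation shows that both $u$ and $v$ satisfy
\begin{equation}\label{new}
(\log|u|)_{xy}=2u+(1/u)_y .\qedhere
\end{equation}
\end{proof}

The next corollary extends \cite[Prop.~4.4]{CI}. It assumes neither autonomy nor
any special form for the second equation.

\begin{cor}
An equation $u_{xy}=f(x,y,u)$ with $f_{uu}\ne0$ occurs in a quasilinear wavelike
B\"acklund transformation if and only if it is equivalent to $u_{xy}=\sin u$,
$\sinh u$, $\cosh u$ or $e^u$.
\end{cor}

\begin{proof}
Such a $u$ agrees with one of the functions \eqref{normal} up to an affine change.
Affine changes preserve linearity. They also preserve the property that the
coefficients of $u_x,u_y$ are independent of $u$. This property fails for
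\eqref{new}, written in terms of $\log|u|$. It holds for \eqref{monge},
\eqref{moutard} and the equations in \eqref{I} only when they are linear. There
remain Liouville's equation and the equations in \eqref{III}, for which $f''=\mu f$.
The four listed equations arise from $(P,Q)=(\sin,\sin)$, $(\sinh,\sinh)$,
$(\sinh,\cosh)$ and $(\exp,\exp)$.
\end{proof}

\section{Autonomous transformations}\label{sec-aut}

For an autonomous transformation, we may take $h,k$ to be functions of $u,v$ alone.
Then $a,b,S,\tS$ and the twists can be taken free of $x,y$. The condition
$F_0G_0\ne0$ becomes $ab\ne0$. Put $E_r(t)=(e^{rt}-1)/r$ for $r\ne0$, and
$E_0(t)=t$.

\begin{theorem}\label{aut}
Up to changes $u\mapsto U(u)$, $v\mapsto V(v)$ and the two interchanges, the
autonomous transformations with $F_0G_0\neq0$ are, near generic points, exactly the
following. All coefficients are numbers, subject to $ab\ne0$ and \eqref{nondeg}.
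\begin{enumerate}[label={\rm(A\arabic*)},itemsep=3pt]
\item $a,b$ are affine in $(h,k)$. Each of $u,v$ has the form $c_1h+c_2k$, or the
form $(h-h_1)/(k-k_1)$ with $(h_1,k_1)$ a common zero of $a$ and $b$.
\item $a=b=c-hk$, \ $u=\dfrac{h-h_1}{k-k_1}$, \ $v=\dfrac{h-h_2}{k-k_2}$, \ with
$h_1k_1=h_2k_2=c$.
\item The family \eqref{III}.
\item $a=b=hk$, \ $u=hk$, \ $v=\dfrac{h-h_1}{k-k_1}$, \ with $h_1k_1=0$.
\item $a=h$, \ $b=h(\gamma+\beta\log|h|)$, \ $u=\dfrac hk$, \ $v=\dfrac h{k-1}$.
\item $a=b=1$, \ $u=c_1E_r(h)+c_2E_s(k)$, \
$v=c_3E_{\tilde r}(h)+c_4E_{\tilde s}(k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We will use the following observation. If $S=(h-h_1)\di_h+(k-k_1)\di_k$ and
$a,b,p,q$ are polynomials, then evaluating \eqref{Ta} and \eqref{Tb} at $(h_1,k_1)$
shows that this point is a common zero of $a$ and $b$.

\smallskip\noindent
\emph{Irreducible transformations.} We follow \S\ref{sec-class}, checking that no
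change of coordinates involving $x,y$ is needed. This is clear for the
normalizations $B=1$ and $p=k$.

In Case 1, the first paragraph of the proof of Proposition~\ref{case1} gives (A1).

In Case 2(a), the final coordinates $q,p$ are free of $x,y$. A translation gives
$a=b=c-hk$, and we obtain (A2).

In Case 2(b) we have $q_y=0$, so the coefficient of $e^h$ in $m'$ gives $b_0=0$
without any translation. Thus $c$ is a number. If $c\ne0$, then $\theta$ is a
number and we obtain (A3). If $c=0$, then $\theta_x/\theta$ and $\theta_y/\theta$
are numbers, because the direction of $\tS$ is free of $x,y$. Their product is
$\theta_{xy}/\theta=0$, and we obtain (A4).

In Case 3, with $S=\di_h-\di_k$ and $\tS=\di_h+\di_k$, write $P=P''/\mu+P_*$ and
$Q=Q''/\mu+Q_*$ with numbers $P_*,Q_*$. Equation \eqref{Tc} becomes
\[
(Q_*+\kappa k)P''=(P_*+\alpha h)Q'' .
\]
Both sides equal a number. That number is zero, because $P''$ solves $f''=\mu f$
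and the reciprocal of an affine function does not. This gives (A3).

\smallskip\noindent
\emph{Reducible transformations.} Say $B=0$, so that $b=b(h)\ne0$. Then $p$ is a
number by \eqref{Ta}, and $q$ is a number by \eqref{Tc}. The same holds for $\tS$.
If $A=0$ as well, choose $h,k$ so that $a=b=1$. Then $\phi'=p\phi$ and
$\psi'=q\psi$, which gives (A6).

If $A\ne0$, the mirror image of Lemma~\ref{cartan} lets us take $a=h+a_*(k)$. By
\eqref{Db}, $\phi'=\psi'=\theta$ is a number. Differentiating \eqref{Ta} and
\eqref{Tb} gives
\[
\phi b''=-p\theta,\qquad \psi a_*''=-q\theta ,
\]
and similarly for $\tS$. As in Proposition~\ref{case1}, $a_*''=0$: this is immediate
if $G'\ne0$, and if $G'=0$ then $\theta=0$ by \eqref{Fconst}. If $b''=0$, we obtain
(A1). Otherwise $F$ is constant and $\theta\ne0$. After affine changes preserving
$A=1$, we may then assume that $\phi=\tphi=h$, $\psi=k$ and $\tpsi=k-1$. Now
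$q=\tq=0$. By \eqref{Tb}, the affine function $a_*$ vanishes at $0$ and at $1$, so
$a_*=0$. Equation \eqref{Ta} reads $b-hb'=ph$, which gives (A5).

\smallskip\noindent
\emph{The converse.} The entries (A2), (A3), (A4) are members of \eqref{II},
\eqref{III}, \eqref{IV}, with $\theta,\tilde\theta$ exponentials of linear forms in
$x,y$. In (A1), constant vector fields satisfy \eqref{Ta}--\eqref{Tc} with constant
twist, and dilations about a common zero of $a,b$ do so with zero twist. In (A5),
both symmetries have twist $(-\beta,0)$. In (A6),
\begin{equation}\label{lin}
u_{xy}=ru_x+su_y-rsu-(rc_2+sc_1),
\end{equation}
and similarly for $v$.
\end{proof}

Case 3(b) of \cite{CI} is the case in which $F'G'\ne0$ and the pairs $\Phi,\tPhi$
and $\Psi,\tPsi$ are not both closed. Indeed, in the coordinates used there,
$\tphi=1$ and $\phi=1/F$. So the first pair is closed exactly when $F'/F$ is an
affine function of $F$. This says that the function
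$A_0=(F'^2-FF'')/(F^2F')$ of \cite{CI} is constant. The second pair corresponds in
the same way to their $C_0$.

\begin{cor}\label{conj}
\begin{enumerate}
\item Case 3(b) of \cite{CI} consists exactly of the members of {\rm(A6)} with
$r\ne\tilde r$, $s\ne\tilde s$ and $(r\tilde r,s\tilde s)\ne(0,0)$. So the
conjecture that this case is empty is false, though it holds for irreducible
transformations.
\item With the normalization \eqref{normal}, the generic germs at a given point
$(u_0,v_0)$ of autonomous transformations with $F_0G_0\ne0$ form finitely many
families. Each has at most eight parameters, and eight is attained.
\end{enumerate}
\end{cor}

\begin{proof}
In (A1)--(A5), all of $\phi,\tphi,\psi,\tpsi$ are affine, so both pairs are closed.
In (A6), $\Phi$ and $\tPhi$ are multiples of $e^{-rh}\di_h$ and
$e^{-\tilde rh}\di_h$. So $F'\ne0$ means $r\ne\tilde r$, and the pair is then closed
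exactly when $r\tilde r=0$. This proves (1).

A germ is specified by an entry of the list, a base point in the $hk$-plane, and
scale factors for the two functions \eqref{normal}. In (A1), move the base point to
the origin. The six coefficients of $a,b$ reduce to four by scaling $h$ and $k$, and
each of $u,v$ contributes at most two parameters. For (A2)--(A5) the same count
gives at most $7,6,5,6$ parameters. In (A6), with base point at the origin, there
are eight. These are essential. The numbers $r,s,\tilde r,\tilde s$ can be read off
from \eqref{lin}, and the $c_i$ from the values at the base point
\[
F_1=c_1/c_3,\quad G_1=c_4/c_2,\quad F_0=c_2(1-F_1G_1),\quad G_0=c_3(1-F_1G_1).\qedhere
\]
\end{proof}

\begin{remark}
For a concrete counterexample, take $a=b=1$, $u=e^h+e^k$ and $v=e^{2h}+e^{2k}$. With
$R=\sqrt{2v-u^2}$, the transformation is
\[
v_x=(u+R)u_x-R(u-R),\qquad v_y=(u-R)u_y+R(u+R).
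\]
It links $u_{xy}=u_x+u_y-u$ to $v_{xy}=2v_x+2v_y-4v$. The geometric definition of
``wavelike'' in \cite[Defn.~3.1]{CI} also asks that two Pfaffian systems $W_1,W_2$
be non-integrable. This holds generically for all the examples in
Corollary~\ref{conj}(1). In the coframing of \cite[Prop.~3.3]{CI}, the obstruction
for $W_1$ is affine in $v_x$, and its leading coefficient is a nonzero multiple of
$\di F_1/\di v\ne0$. The argument for $W_2$ is the same.
\end{remark}

\section{Discussion}\label{sec-disc}

The families \eqref{I} and \eqref{II} come from taking two quotients of a linear
problem by scalings and by the addition of particular solutions. They are classical
in substance, and they fit the scheme of Anderson and Fels \cite{AF}. The family
\eqref{III} consists of \eqref{sg} and its familiar variants. Transformations
between pairs of Darboux-integrable equations, such as \eqref{IV}, are mentioned in
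\cite[\S5]{CI}. The equations underlying (A1)--(A5) were found in \cite{CI}. The
main content of Theorems~\ref{main} and~\ref{aut} is that the lists are complete.

We know of no earlier appearance of \eqref{V}. Its system says that $h$ solves a
Riccati equation $h_x=h^2+I(x)h+y$, in which $y$ acts as a spectral parameter, and
then $u=h_y$ and $v=-(y/h)_y$. With $u=e^z$, equation \eqref{new} reads
\[
z_{xy}=2e^z-e^{-z}z_y .
\]
This equation is autonomous, but its auto-B\"acklund transformation \eqref{V} is not
equivalent to an autonomous one. Indeed, $A$ is not separable in \eqref{V}, whereas
both $A$ and $B$ are separable throughout Theorem~\ref{aut}. This example also shows
that ``or'' cannot be replaced by ``and'' in Theorem~\ref{sep}.

Two questions remain. For reducible transformations that are not autonomous, or that
have $F_0G_0=0$, we have determined the form \eqref{monge} of the equations but have
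not listed the transformations. We have also kept the hypothesis of quasilinearity.
It is what produces the coordinates $h,k$, and general wavelike transformations will
need a different starting point.

\begin{thebibliography}{99}

\bibitem{AF} I.~M. Anderson and M.~E. Fels, \emph{B\"acklund transformations for
Darboux integrable differential systems}, Selecta Math. (N.S.) \textbf{21} (2015),
379--448.

\bibitem{By} S.~G. Byrnes, \emph{B\"acklund transformations and the equation
$z_{xy}=F(x,y,z)$}, J. Math. Phys. \textbf{17} (1976), 836--842.

\bibitem{Ca} \'E. Cartan, \emph{Les sous-groupes des groupes continus de
transformations}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{25} (1908), 57--194.

\bibitem{CGM} G. Cicogna, G. Gaeta and P. Morando, \emph{On the relation between
standard and $\mu$-symmetries for PDEs}, arXiv:math-ph/0409004.

\bibitem{Cl} J.~N. Clelland, \emph{Homogeneous B\"acklund transformations of
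hyperbolic Monge-Amp\`ere systems}, Asian J. Math. \textbf{6} (2002), 433--480.

\bibitem{CI} J.~N. Clelland and T.~A. Ivey, \emph{Geometric characterization and
classification of B\"acklund transformations of sine-Gordon type}, arXiv:1311.4016.

\bibitem{GM} G. Gaeta and P. Morando, \emph{On the geometry of lambda-symmetries and
PDE reduction}, J. Phys. A \textbf{37} (2004), 6955--6975.

\bibitem{Hu1} Y. Hu, \emph{Geometry of B\"acklund transformations I: generality},
Trans. Amer. Math. Soc. \textbf{373} (2020), 1181--1210.

\bibitem{Hu2} Y. Hu, \emph{Geometry of B\"acklund transformations II:
Monge-Amp\`ere invariants}, arXiv:1904.02827.

\bibitem{MS} D.~W. McLaughlin and A.~C. Scott, \emph{A restricted B\"acklund
transformation}, J. Math. Phys. \textbf{14} (1973), 1817--1828.

\bibitem{Ol} P.~J. Olver, \emph{Equivalence, Invariants, and Symmetry}, Cambridge
University Press, 1995.

\bibitem{Sh} W.~F. Shadwick, \emph{The B\"acklund problem for the equation
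$\partial^2z/\partial x^1\partial x^2=f(z)$}, J. Math. Phys. \textbf{19} (1978),
2312--2317.

\end{thebibliography}
\end{document}
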